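\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wmax}[1]{\mathcal{W}^{#1\text{-}\mathrm{max}}}
\newcommand{\Wmin}[1]{\mathcal{W}^{#1\text{-}\mathrm{min}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\OMAX}{OMAX}

\begin{document}

\title{Trace Norm Characterizations of Operator System Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passer and Paulsen characterized the lifting property and $1$-exactness of a finite-dimensional operator system $\cl S_{\sf T}$ by the operator norm convergence of the $k$-maximal and $k$-minimal matrix convex sets to the matrix range $\cW({\sf T})$. We show that convergence in the normalized trace norm suffices. We find the optimal modulus relating the two Hausdorff distances, with a constant that is asymptotically exact in the number of variables. It follows that the local lifting property and exactness of any separable operator system are detected by maps into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor. Both characterizations fail for convergence in distribution.
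\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional operator system is determined by its matrix states, so its abstract properties have geometric counterparts among matrix convex sets. For the lifting property and $1$-exactness, these counterparts were found by Passer and Paulsen \cite{PP}, and both concern approximation in the operator norm. We show that approximation in the normalized trace norm detects the same two properties. We also determine how much is lost in passing between the norms, and we treat operator systems of any dimension.

For a tuple ${\sf T} = (T_1, \ldots, T_d) \in B(\cl H)^d$, let $\cl S_{\sf T}$ be the span of $I$, the $T_i$, and their adjoints. The {\bf matrix range} $\cW({\sf T})$ is the union of the levels
\[ \cW_n({\sf T}) = \{ \phi({\sf T}) : \phi : \cl S_{\sf T} \to M_n \text{ is UCP} \} \subseteq M_n^d. \]
We write $\Wmin{k}({\sf T})$ and $\Wmax{k}({\sf T})$ for the smallest and largest matrix convex sets whose $k$th level is $\cW_k({\sf T})$. Let $\tr$ be the normalized trace. For ${\sf X} \in M_n^d$ and $1 \leq p < \infty$, put
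\[ \|{\sf X}\| = \sum_{i=1}^d \|X_i\|, \qquad \|{\sf X}\|_p = \sum_{i=1}^d \big( \tr |X_i|^p \big)^{1/p}. \]
Given matrix convex sets $\cl C$ and $\cl D$, let $\dist(\cl C, \cl D)$ be the supremum over $n$ of the Hausdorff distance between $\cl C_n$ and $\cl D_n$ in the first norm. Define $\dist_p(\cl C, \cl D)$ in the same way from the second. Then $\dist_1 \leq \dist_p \leq \dist$. The main result of Passer and Paulsen \cite[Theorem 1.1]{PP} is that, as $k \to \infty$,
\begin{equation}\label{eq:PP}
\begin{aligned}
\cl S_{\sf T} \text{ has the lifting property} \ &\iff \ \dist(\Wmax{k}({\sf T}), \cW({\sf T})) \to 0, \\
\cl S_{\sf T} \text{ is $1$-exact} \ &\iff \ \dist(\Wmin{k}({\sf T}), \cW({\sf T})) \to 0.
\end{aligned}
\end{equation}

Aubrun, Davidson, M\"uller-Hermes, Paulsen, and Rahaman \cite{ADMPR} gave a coordinate-free form of (\ref{eq:PP}), using the completely bounded norms of $k$-positive maps. Araiza, Kroell, Russell, and Sinclair \cite{AKRS} obtained versions for infinite-dimensional operator systems, using approximate factorizations through $k$-maximal and $k$-minimal systems and the notion of CP-stability from \cite{GS, Sinclair}. All of these criteria are in the operator norm. Traces have long supplied \emph{necessary} conditions. Maps into tracial ultraproducts obstruct lifting, from Haagerup's example \cite{Haagerup} to recent work on $\mathbb F_2 \times \mathbb F_2$ \cite{Ma}, and amenable traces on exact $C^*$-algebras generate hyperfinite von Neumann algebras \cite{Brown}. Our main result shows that tracial conditions are also sufficient.

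\begin{thm}\label{thm:main}
Let ${\sf T} \in B(\cl H)^d$ and $1 \leq p < \infty$. Then $\cl S_{\sf T}$ has the lifting property if and only if $\dist_p(\Wmax{k}({\sf T}), \cW({\sf T})) \to 0$ as $k \to \infty$. Likewise, $\cl S_{\sf T}$ is $1$-exact if and only if $\dist_p(\Wmin{k}({\sf T}), \cW({\sf T})) \to 0$ as $k \to \infty$.
\end{thm}

Equivalently, the approximation in (\ref{eq:PP}) need only hold after a small proportion of the dimensions has been discarded (Corollary \ref{cor:modes}). For individual matrices of unbounded size, the trace norm gives no control over the operator norm. For matrix convex sets it does, and the loss can be computed. Let $\Delta_{d,p}(\eta)$ be the supremum of $\dist(\cl C, \cl D)$ over all closed matrix convex sets of $d$-tuples which lie in $\{\|{\sf X}\| \leq 1\}$ and satisfy $\dist_p(\cl C, \cl D) \leq \eta$.

\begin{thm}\label{thm:modulus}
For all $d \geq 1$ and $1 \leq p < \infty$,
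\[ \frac{\pi^2 (\log d)^2}{2p^2} \leq \liminf_{\eta \to 0} \Delta_{d,p}(\eta) \log^2 \frac1\eta \leq \limsup_{\eta \to 0} \Delta_{d,p}(\eta) \log^2 \frac1\eta \leq \frac{\pi^2 (4 + \log 2d)^2}{2p^2}. \]
\end{thm}

Thus the order $\log^{-2}(1/\eta)$ is optimal for every $d \geq 2$, and the two constants have ratio tending to $1$ as $d \to \infty$. We do not know the exact constant for fixed $d$. Since the comparison applies to arbitrary matrix convex sets, it also has consequences in infinite dimensions. Let $\cl R$ be the hyperfinite $\mathrm{II}_1$ factor, let $\omega$ be a free ultrafilter on $\mathbb N$, and let $q : \ell^\infty(\cl R) \to \cl R^\omega$ be the quotient map onto the tracial ultrapower.

\begin{thm}\label{thm:ultra}
A separable operator system $\cl S$ has the local lifting property if and only if every UCP map $\cl S \to \cl R^\omega$ has a UCP lift on each finite-dimensional subsystem. It is $1$-exact if and only if $q \circ \psi$ is weakly nuclear for every UCP map $\psi : \cl S \to \ell^\infty(\cl R)$.
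\end{thm}

This applies in particular to unital $C^*$-algebras, and we also prove a version without separability. The natural next weakening of Theorem \ref{thm:main} would ask only that the joint $*$-distributions converge. We show in Theorem \ref{thm:distribution} that both halves then become false.

The proof slices a density matrix according to the logarithms of its eigenvalues. The closest precedent we know is Elek's theorem that uniform local amenability implies property A \cite{Elek}, in which counting measure is shown to be as good as an arbitrary weight. Related ideas appear in Connes' use of spectral projections \cite{Connes} and in Haagerup's reduction to finite von Neumann algebras \cite{HJX}. Our smooth cutoffs come from the IMS localization formula \cite{Simon}. Section \ref{sec:dist} compares the Hausdorff distances, section \ref{sec:lift} proves Theorems \ref{thm:main} and \ref{thm:ultra}, and section \ref{sec:examples} contains the examples which show that the results are sharp.

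\section{Tracial distances between matrix convex sets}\label{sec:dist}

A matrix convex set is a graded set $\cl C = \bigcup_n \cl C_n$, with $\cl C_n \subseteq M_n^d$, which is closed under direct sums and under UCP maps between matrix algebras. Unless they are only used as constraints, our matrix convex sets are nonempty, closed, and bounded, and we put $\|\cl C\| = \sup_{{\sf X} \in \cl C} \|{\sf X}\|$. Every such set is a matrix range \cite[Proposition 3.5]{DDSS}. Moreover, $\cW({\sf R}) \subseteq \cW({\sf T})$ if and only if some UCP map $\cl S_{\sf T} \to \cl S_{\sf R}$ sends ${\sf T}$ to ${\sf R}$ \cite[Theorem 5.1]{DDSS}.

As in \cite[\S 2]{PP}, the set $\Wmin{k}(\cl C)$ is the matrix convex hull of $\cl C_k$, and
\[ \Wmax{k}(\cl C) = \{ {\sf X} : \cW_k({\sf X}) \subseteq \cl C_k \}. \]
Both agree with $\cl C$ at levels $n \leq k$. The first increases with $k$, the second decreases, and both are bounded by $2\|\cl C\|$. We write $\Tr$ for the unnormalized trace and $\|\cdot\|_{S_p}$ for the unnormalized Schatten norms.

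We begin with a form of Bernstein's inequality on a strip, proved by the classical interpolation argument of M.~Riesz.

\begin{lem}\label{lem:bernstein}
Let $\sigma > 0$, and let $G$ be an entire function which is bounded on the strip $|\im z| \leq 1/2$. If $|G| \leq 1$ on $\mathbb R$ and $|G| \leq e^{\sigma/2}$ on the lines $\im z = \pm 1/2$, then $|G''| \leq (\sigma + 4)^2$ on $\mathbb R$.
\end{lem}
\begin{proof}
By translation, it suffices to bound $G''(0)$. Integrate $G(z)/(z^2 \sin \sigma z)$ around the rectangle $|\re z| \leq (m + \frac12)\pi/\sigma$, $|\im z| \leq \frac12$, and let $m \to \infty$. On the vertical sides $|\sin \sigma z| \geq 1$, so their contribution tends to $0$. On the horizontal sides $|\sin \sigma z| \geq \sinh(\sigma/2)$, and $\int_{\mathbb R} (u^2 + \frac14)^{-1} du = 2\pi$. The sum of the residues therefore satisfies
\[ \bigg| \frac{G''(0)}{2\sigma} + \frac{\sigma G(0)}{6} + \sum_{j \neq 0} \frac{(-1)^j \sigma \, G(j\pi/\sigma)}{j^2\pi^2} \bigg| \leq \frac{2e^{\sigma/2}}{\sinh(\sigma/2)} = \frac{4}{1 - e^{-\sigma}}. \]
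The series has modulus at most $\sigma/3$, and $\sigma/(1 - e^{-\sigma}) \leq \sigma + 1$. Hence $|G''(0)| \leq \sigma^2 + 8(\sigma + 1) \leq (\sigma+4)^2$.
\end{proof}

Fix $L > 0$, and define $f(t) = \sqrt{2/L} \, \cos(\pi t/L)$ for $|t| \leq L/2$ and $f(t) = 0$ otherwise. Then $\int f^2 = 1$ and $\int (f')^2 = \pi^2/L^2$. To a positive invertible matrix $\rho$ we associate
\begin{equation}\label{eq:cutoff}
F_s = f(\log \rho - s), \qquad \Phi(A) = \int_{\mathbb R} F_s A F_s \, ds.
\end{equation}
The map $\Phi$ is UCP, and $\Tr(B \Phi(A)) = \Tr(\Phi(B) A)$. The next lemma chooses $\rho$ so that $\Phi$ almost fixes a given tuple of trace class matrices.

\begin{lem}\label{lem:weight}
Let $B_1, \ldots, B_d \in M_n$ satisfy $\|B_i\|_{S_1} < 1$. There is a positive invertible $\rho \in M_n$ with $\Tr \rho \leq 2d$ such that, for each $i$,
\[ \|\rho^{-1/2} B_i \rho^{-1/2}\| \leq 1, \qquad \|\Phi(B_i) - B_i\|_{S_1} \leq \frac{\pi^2 (4 + \log 2d)^2}{2L^2}. \]
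\end{lem}
\begin{proof}
Let $\rho = \sum_i (|B_i| + |B_i^*|) + \eps I$, where $\eps > 0$ is small enough that $\Tr \rho \leq 2d$. Fix $B = B_i$, and use the polar decomposition to write $B = |B^*|^{1/2} U |B|^{1/2}$ with $\|U\| \leq 1$. Both $|B|^{1/2}\rho^{-1/2}$ and $\rho^{-1/2}|B^*|^{1/2}$ are contractions, which gives the first estimate. It also gives
\[ \|\rho^{1/2} B \rho^{-1/2}\|_{S_1} \leq \|\rho^{1/2}\|_{S_2} \, \big\| |B^*|^{1/2} \big\|_{S_2} \leq \sqrt{2d}, \]
and symmetrically $\|\rho^{-1/2} B \rho^{1/2}\|_{S_1} \leq \sqrt{2d}$.

Put $G(z) = \rho^{\sqrt{-1}z} B \rho^{-\sqrt{-1}z}$ and $\sigma = \log 2d$. For every contraction $A$, the function $\Tr(G(z)A)$ satisfies the hypotheses of Lemma \ref{lem:bernstein}. Thus $\|G''(u)\|_{S_1} \leq (\sigma+4)^2$ for real $u$.

Let $d\mu = |\widehat f(u)|^2 du$, where $\widehat f$ is the unitary Fourier transform. This is an even probability measure with second moment $\pi^2/L^2$. In an eigenbasis of $\rho$, with eigenvalues $e^{t_a}$, the map $\Phi$ multiplies the $(a,b)$ entry by
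\[ \int f(t_a - s) f(t_b - s) \, ds = \int e^{\sqrt{-1} u (t_a - t_b)} \, d\mu(u). \]
Consequently
\[ \Phi(B) - B = \int \big( G(u) - G(0) - u G'(0) \big) \, d\mu(u). \]
By Taylor's theorem, the integrand has trace norm at most $(\sigma+4)^2u^2/2$, and the second estimate follows.
\end{proof}

\begin{thm}\label{thm:compare}
Let $\cl C$ and $\cl D$ be matrix convex sets of $d$-tuples with $\|\cl C\|, \|\cl D\| \leq M$. For all $L > 0$ and $1 \leq p < \infty$,
\[ \dist(\cl C, \cl D) \leq \frac{\pi^2 (4 + \log 2d)^2}{2L^2} \, M + 4d \, e^{L/p} \dist_p(\cl C, \cl D). \]
\end{thm}
\begin{proof}
Let $\eta = \dist_p(\cl C, \cl D)$. By symmetry, it suffices to bound the distance from a point ${\sf X} \in \cl C_n$ to $\cl D_n$. Since $\cl D_n$ is compact and convex, the Hahn-Banach theorem shows that this distance equals
\[ \sup_{\sf B} \, \min_{{\sf Z} \in \cl D_n} \, \re \sum_{i=1}^d \Tr \big( B_i (X_i - Z_i) \big), \]
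where ${\sf B}$ ranges over tuples with $\|B_i\|_{S_1} < 1$ for all $i$. Fix such a ${\sf B}$, take $\rho$ from Lemma \ref{lem:weight}, and define $F_s$ and $\Phi$ by (\ref{eq:cutoff}).

Let $P_s$ be the spectral projection of $\log \rho$ for $[s - L/2, s + L/2]$, and let $r_s$ be its rank. Then $s \mapsto P_s$ is a step function, and
\[ F_s = F_s P_s, \qquad F_s^2 \leq \frac{2}{L} P_s, \qquad \int P_s \, ds = L \, I. \]
When $P_s \neq 0$, the compression of ${\sf X}$ to the range of $P_s$ belongs to $\cl C$. We may therefore choose ${\sf Z}^s \in \cl D$, acting on that range and depending only on $P_s$, such that
\begin{equation}\label{eq:window}
\sum_{i=1}^d \|P_s X_i P_s - Z_i^s\|_{S_p} \leq r_s^{1/p} \eta.
\end{equation}
Put ${\sf Z}^s = 0$ when $P_s = 0$. The tuple ${\sf Z} = \int F_s {\sf Z}^s F_s \, ds$ is a UCP image of the direct sum of the finitely many chosen points, so ${\sf Z} \in \cl D_n$. Moreover,
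\begin{multline*}
\sum_i \Tr \big( B_i (X_i - Z_i) \big) = \sum_i \Tr \big( (B_i - \Phi(B_i)) X_i \big) \\ + \int \sum_i \Tr \big( F_s B_i F_s \, (P_s X_i P_s - Z_i^s) \big) \, ds.
\end{multline*}
By Lemma \ref{lem:weight}, the first sum on the right is bounded in modulus by the first term in the claimed inequality.

For the integral, let $p'$ be the exponent conjugate to $p$. Since $\rho^{-1/2} B_i \rho^{-1/2}$ is a contraction, H\"older's inequality gives
\[ \|F_s B_i F_s\|_{S_{p'}} \leq \|F_s^2 \rho\|_{S_{p'}} \leq \frac2L \, \Tr(P_s \rho)^{1/p'} \, \|P_s \rho\|^{1/p}. \]
The nonzero eigenvalues of $P_s \rho$ are within a factor $e^L$ of one another, so $r_s \|P_s \rho\| \leq e^L \Tr(P_s\rho)$. Together with (\ref{eq:window}), this bounds the modulus of the integral by
\[ \frac2L \, e^{L/p} \eta \int \Tr(P_s \rho) \, ds = 2 e^{L/p} \eta \Tr \rho \leq 4d \, e^{L/p} \eta. \qedhere \]
\end{proof}

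\begin{cor}\label{cor:modes}
Let $\cl D^\lambda \subseteq \cl C^\lambda$ be nets of matrix convex sets of $d$-tuples with a common bound $M$, and let $1 \leq p < \infty$. The following are equivalent.
\begin{enumerate}
\item $\dist(\cl C^\lambda, \cl D^\lambda) \to 0$.
\item $\dist_p(\cl C^\lambda, \cl D^\lambda) \to 0$.
\item For each $\eps > 0$, the following holds for all large $\lambda$. For every $n$, each ${\sf X} \in \cl C_n^\lambda$ has a compression to a subspace of dimension at least $(1 - \eps)n$ which is within $\eps$ of $\cl D^\lambda$ in the operator norm.
\end{enumerate}
\end{cor}
\begin{proof}
$(1) \implies (3)$. Take the whole space.

$(3) \implies (2)$. Let $P$ project onto the subspace, let ${\sf Z}$ be the approximant, and pick $z \in \cl D_1^\lambda$. The point ${\sf Z} \oplus z(I-P)$ lies in $\cl D^\lambda_n$. Since
\begin{equation}\label{eq:corner} {\sf X} - P{\sf X}P = (I-P){\sf X} + P{\sf X}(I-P), \end{equation}
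its distance from ${\sf X}$ in $\|\cdot\|_p$ is at most $\eps + 3M\eps^{1/p}$.

$(2) \implies (1)$. In Theorem \ref{thm:compare}, take the upper limit in $\lambda$ and then let $L \to \infty$.
\end{proof}

\section{Ultrapowers, Lifting Properties, and $1$-Exactness}\label{sec:lift}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $\Wmin{k}({\sf T}) \subseteq \cW({\sf T}) \subseteq \Wmax{k}({\sf T})$ are all bounded by $2\|{\sf T}\|$. Apply Corollary \ref{cor:modes} to each of the two inclusions, and use (\ref{eq:PP}).
\end{proof}

Now let $\cl S$ be any operator system. It has the {\bf local lifting property} if every UCP map from $\cl S$ into a quotient of a unital $C^*$-algebra has a UCP lift on each finite-dimensional subsystem. We use two known facts. First, $\cl S$ has this property if and only if $\cl S \otimes_{\min} B(\cl H) = \cl S \otimes_{\max} B(\cl H)$ for every $\cl H$ \cite[Theorem 8.5]{KPTT}. Second, for a finite-dimensional operator system $\cl F$, Xhabli's system $\OMAX_k(\cl F)$ has the lifting property \cite[Lemma 9.10]{Kavruk}. The UCP maps on $\OMAX_k(\cl F)$ are exactly the unital $k$-positive maps on $\cl F$ \cite{Xhabli}.

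Given a tuple ${\sf T}$ in $\cl S$ and a finite-dimensional subsystem $\cl F \supseteq \cl S_{\sf T}$, define
\[ \cW^{\cl F, k}({\sf T}) = \bigcup_{n} \{ \phi({\sf T}) : \phi : \cl F \to M_n \text{ is unital and $k$-positive} \}. \]
This is the matrix range of ${\sf T}$ in $\OMAX_k(\cl F)$, and it equals $\Wmax{k}({\sf T})$ when $\cl F = \cl S_{\sf T}$. These sets contain $\cW({\sf T})$ and decrease as $\cl F$ and $k$ grow. They are bounded by $2\|{\sf T}\|$, because unital positive maps have norm at most $2$.

For an ultrafilter $\omega$ on a set $J$, the ultrapower $\cl R^\omega$ is the quotient of $\ell^\infty(J, \cl R)$ by the ideal of families with $\lim_\omega \|x_j\|_2 = 0$. We regard each $M_n$ as a unital subalgebra of $\cl R$, with trace-preserving conditional expectation $E_n$. In the next theorem, the equivalence of (1) and (4) is a form of CP-stability (compare \cite{Sinclair, GS, AKRS}). The tracial conditions (2) and (3) are the additions.

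\begin{thm}\label{thm:llp}
For an operator system $\cl S$, the following are equivalent.
\begin{enumerate}
\item $\cl S$ has the local lifting property.
\item For every ultrafilter $\omega$, every UCP map $\cl S \to \cl R^\omega$ has a UCP lift on each finite-dimensional subsystem.
\item $\inf_{\cl F, k} \dist_1(\cW^{\cl F, k}({\sf T}), \cW({\sf T})) = 0$ for every finite tuple ${\sf T}$ in $\cl S$.
\item $\inf_{\cl F, k} \dist(\cW^{\cl F, k}({\sf T}), \cW({\sf T})) = 0$ for every finite tuple ${\sf T}$ in $\cl S$.
\end{enumerate}
If $\cl S$ is separable, it suffices in $(2)$ to use any one free ultrafilter on $\mathbb N$.
\end{thm}
\begin{proof}
$(1) \implies (2)$. This is immediate.

$(2) \implies (3)$. Suppose the infimum exceeds $\delta > 0$ for some ${\sf T}$. For each pair $j = (\cl F, k)$, choose a unital $k$-positive map $\phi_j : \cl F \to M_{n_j}$ such that
\begin{equation}\label{eq:far} \|\phi_j({\sf T}) - {\sf Z}\|_1 > \delta \quad \text{for all } {\sf Z} \in \cW_{n_j}({\sf T}). \end{equation}
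Let $\omega$ be an ultrafilter containing all tails of the directed set of pairs. For $x \in \cl S$, let $\phi(x) \in \cl R^\omega$ be the class of the bounded family $(\phi_j(x))_j$, which is defined on a tail. Each instance of linearity or complete positivity holds on a tail, so $\phi$ is UCP.

If $\cl S$ is separable, use instead a sequence of pairs $(\cl F_j, j)$, where the $\cl F_j \supseteq \cl S_{\sf T}$ increase and have dense union. For any free ultrafilter on $\mathbb N$, the same formula defines a UCP map on the union, which extends to $\cl S$ by continuity.

Let $(\psi_j)_j$ be a UCP lift of $\phi$ on $\cl S_{\sf T}$. Then $E_{n_j}\psi_j({\sf T}) \in \cW_{n_j}({\sf T})$, while
\[ \|E_{n_j}\psi_j({\sf T}) - \phi_j({\sf T})\|_1 \leq \|\psi_j({\sf T}) - \phi_j({\sf T})\|_2 \to 0 \]
along $\omega$. This contradicts (\ref{eq:far}).

$(3) \implies (4)$. Apply Corollary \ref{cor:modes}.

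$(4) \implies (1)$. Let $\cl S_0$ be a finite-dimensional subsystem. Choose a self-adjoint basis $I, T_1, \ldots, T_d$ of $\cl S_0$. The set $\cW_1({\sf T}) \subseteq \mathbb R^d$ has nonempty interior, so after a translation we may assume that it contains $\pm r$ times each standard basis vector, for some $r > 0$. By the spectral theorem and convexity, $\cW({\sf T})$ then contains every self-adjoint matrix tuple of norm at most $r$.

Given $\eps > 0$, choose $\cl F$ and $k$ for which the distance in (4) is at most $r\eps$. Then
\[ \cW^{\cl F,k}({\sf T}) \subseteq \cW({\sf T}) + \eps \cW({\sf T}) = (1 + \eps)\cW({\sf T}). \]
Hence ${\sf T} \mapsto (1+\eps)^{-1}{\sf T}$ defines a UCP map $\cl S_0 \to \OMAX_k(\cl F)$. As in the proof of \cite[Theorem 3.3]{PP}, we obtain UCP maps
\begin{multline*} \cl S_0 \otimes_{\min} B(\cl H) \to \OMAX_k(\cl F) \otimes_{\min} B(\cl H) \\ = \OMAX_k(\cl F) \otimes_{\max} B(\cl H) \to \cl S \otimes_{\max} B(\cl H). \end{multline*}
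Letting $\eps \to 0$ shows that the inclusion $\cl S_0 \otimes_{\min} B(\cl H) \to \cl S \otimes_{\max} B(\cl H)$ is UCP. Since $\cl S_0$ was arbitrary and the minimal tensor product is injective, $\cl S \otimes_{\min} B(\cl H) = \cl S \otimes_{\max} B(\cl H)$.
\end{proof}

For exactness, we again use two known facts. An operator system is $1$-exact if and only if all of its finite-dimensional subsystems are \cite[Corollary 5.8]{KPTT}. If $\cl S \subseteq B(\cl H)$ is $1$-exact, then its inclusion is {\bf nuclear}, that is, a point-norm limit of compositions $\cl S \to M_m \to B(\cl H)$ of UCP maps \cite[Theorem 3.1 and Remark 3.2]{AKRS}. We call a UCP map into $\cl R^\omega$ {\bf weakly nuclear} if it is a pointwise $\|\cdot\|_2$-limit of compositions $\cl S \to M_m \to \cl R^\omega$ of UCP maps.

\begin{thm}\label{thm:exact}
Let $\cl S$ be an operator system and $\omega$ a free ultrafilter on $\mathbb N$. The following are equivalent.
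\begin{enumerate}
\item $\cl S$ is $1$-exact.
\item For every UCP map $\psi : \cl S \to \ell^\infty(\cl R)$, the map $q \circ \psi : \cl S \to \cl R^\omega$ is weakly nuclear.
\item $\dist_1(\Wmin{k}({\sf T}), \cW({\sf T})) \to 0$ for every finite tuple ${\sf T}$ in $\cl S$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1) \implies (2)$. Since $\ell^\infty(\cl R)$ is injective, $\psi$ extends to a UCP map on $B(\cl H)$. Hence $\psi$ is nuclear, and so is $q \circ \psi$.

$(2) \implies (3)$. Suppose (3) fails for ${\sf T}$. The distances are non-increasing in $k$, so there are $\delta > 0$ and points ${\sf X}^k \in \cW_{n_k}({\sf T})$ whose $\|\cdot\|_1$-distance from $\Wmin{k}({\sf T})$ exceeds $\delta$. By Arveson's extension theorem, ${\sf X}^k = \psi_k({\sf T})$ for a UCP map $\psi_k : \cl S \to M_{n_k} \subseteq \cl R$. Put $\psi = (\psi_k)_k$.

By (2), there are UCP maps $\alpha : \cl S \to M_m$ and $\beta : M_m \to \cl R^\omega$ such that $\|\beta\alpha({\sf T}) - q\psi({\sf T})\|_2 < \delta$. Since $M_m$ has the lifting property, $\beta$ has a UCP lift $(\beta_k)_k$. The tuple $E_{n_k}\beta_k\alpha({\sf T})$ is a UCP image of a point of $\cW_m({\sf T})$, so it belongs to $\Wmin{k}({\sf T})$ for $k \geq m$. For all $k$ in some member of $\omega$, it is within $\delta$ of ${\sf X}^k$ in $\|\cdot\|_2$, and hence in $\|\cdot\|_1$. This is a contradiction.

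$(3) \implies (1)$. By Theorem \ref{thm:main}, every finite-dimensional subsystem is $1$-exact.
\end{proof}

Theorems \ref{thm:llp} and \ref{thm:exact} together prove Theorem \ref{thm:ultra}. For groups, the first of them becomes a statement about the Hilbert-Schmidt stability of positive definite functions.

\begin{cor}
Let $\Gamma$ be a countable group. Then $C^*(\Gamma)$ has the local lifting property if and only if, for each finite $E \subseteq \Gamma$ and $\eps > 0$, there is a finite $K \subseteq \Gamma$ with the following property. For every $n$ and every $\phi : \Gamma \to M_n$ with $\phi(e) = I$ and $[\phi(g^{-1}h)]_{g,h \in K} \geq 0$, there is a positive definite $\psi : \Gamma \to M_n$ with $\psi(e) = I$ and $\|\phi(g) - \psi(g)\|_2 < \eps$ for all $g \in E$.
\end{cor}
\begin{proof}
Recall that normalized positive definite functions correspond to UCP maps on $C^*(\Gamma)$. Suppose the condition fails for $E$ and $\eps$, and choose counterexamples $\phi_j$ for finite sets $K_j$ increasing to $\Gamma$. For each $g$, we have $\|\phi_j(g)\| \leq 1$ once $e, g \in K_j$. The $\phi_j$ therefore define a positive definite function into $\cl R^\omega$. A UCP lift on the operator system generated by $E$ would give a contradiction, after applying the expectations $E_n$ and Arveson's extension theorem.

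Conversely, the matrix $[g^{-1}h]_{g,h \in K}$ is positive over $C^*(\Gamma)$. A unital $|K|$-positive map on a subsystem containing $K^{-1}K$ keeps it positive. The condition thus gives item (3) of Theorem \ref{thm:llp} for tuples of group elements. It follows for all tuples by linearity and density, since the maps involved have norm at most $2$.
\end{proof}

\begin{remark}
\emph{The recent counterexamples to the Smith-Ward problem \cite{Scherer, Harris} give a single operator $T$ for which $\cl S_T$ lacks the lifting property. By Theorem \ref{thm:ultra}, there is then an $x \in \cl R^\omega$ with $\cW(x) \subseteq \cW(T)$ such that no preimage $y \in \ell^\infty(\cl R)$ satisfies $\cW(y) \subseteq \cW(T)$. In particular, no preimage has the same matrix range as $x$. Every counterexample in the Calkin algebra thus yields one in $\cl R^\omega$.}
\end{remark}

\section{Row contractions and free unitaries}\label{sec:examples}

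Fix $d \geq 2$, and let $\cl B$ be the set of matrix $d$-tuples with $\sum_i X_i X_i^* \leq I$, so that $\|\cl B\| = d$. For $c > 0$, define the matrix convex set
\[ \cl K_c = \Big\{ {\sf X} : d^{-1/2} \re \sum_{i=1}^d X_i \otimes Y_i \leq c \ \text{ for all } {\sf Y} \in \cl B \Big\}. \]
Since $\sum_i Y_i^* Y_i \leq d$ for ${\sf Y} \in \cl B$, the Cauchy-Schwarz inequality gives $\cl B \subseteq \cl K_1$. Put
\[ c_N = \cos \frac{\pi}{N+2} + \frac{1}{N^3}, \qquad \eta_N = 2 \big( N^3 d^{-N} \big)^{1/p}. \]
Then $1 - c_N \sim \pi^2/(2N^2)$, and we consider only $N$ large enough that $c_N < 1$.

The first lemma shows that a row contraction lies in $\cl K_{c_N}$ after an exponentially small proportion of the dimensions has been discarded. The recursion is modeled on Ando's treatment of the numerical radius \cite{Ando}, and the cosine is the one found by Haagerup and de la Harpe for nilpotent contractions \cite{HdlH}.

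\begin{lem}\label{lem:row}
For every ${\sf X} \in \cl B_n$ there is a projection $P \in M_n$ such that $\tr(I - P) \leq N^3 d^{-N}$ and $P{\sf X}P \in \cl B \cap \cl K_{c_N}$. In particular, $\|{\sf X} - P{\sf X}P\|_p \leq d \, \eta_N$.
\end{lem}
\begin{proof}
The completely positive map $\Psi(A) = \frac1d \sum_i X_i^* A X_i$ satisfies $\Psi(I) \leq I$, and $\tr \Psi(A) \leq \frac1d \tr A$ for $A \geq 0$. Let $\theta = \pi/(N+2)$, and put
\[ a_j = \frac{\sin j\theta}{\sin (j+1)\theta}, \qquad 0 \leq j \leq N. \]
Then $a_0 = 0$ and $a_j = (2\cos\theta - a_{j-1})^{-1} > 0$ for $1 \leq j \leq N$. Define $A_0 = 0$ and
\[ A_j = \big( 2\cos\theta \, I - \Psi(A_{j-1}) \big)^{-1}, \qquad 1 \leq j \leq N. \]
By induction, the inverses exist and $0 \leq A_{j-1} \leq A_j \leq a_j I$.

The differences $D_j = A_j - A_{j-1} \geq 0$ satisfy $D_1 = a_1 I$ and $D_j = A_j \Psi(D_{j-1}) A_{j-1}$ for $j \geq 2$. Hence $\tr D_j \leq d^{-1} a_j a_{j-1} \tr D_{j-1}$. Since $a_1 \cdots a_N = 1$ and $a_N = 2\cos\theta \geq 1$, we get
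\[ \tr D_N \leq d^{1-N} \frac{(a_1 \cdots a_N)^2}{a_N} \leq d^{1-N}. \]
Put $A = A_N$ and $E = \Psi(D_N) \geq 0$. Then $\tr E \leq d^{-N}$ and $A^{-1} + \Psi(A) = 2\cos\theta \, I + E$.

For ${\sf Y} \in \cl B$, let $C_i = A^{-1/2} \otimes Y_i^* - d^{-1/2} A^{1/2} X_i \otimes I$. Expanding $\sum_i C_i^* C_i \geq 0$ gives
\[ 2 d^{-1/2} \re \sum_i X_i \otimes Y_i \leq \big( A^{-1} + \Psi(A) \big) \otimes I = (2\cos\theta \, I + E) \otimes I. \]
Let $P$ be the spectral projection of $E$ for $[0, 2N^{-3}]$. Compressing the last inequality shows that $P{\sf X}P \in \cl K_{c_N}$, and clearly $P{\sf X}P \in \cl B$. Markov's inequality bounds $\tr(I - P)$, and the final claim follows from (\ref{eq:corner}).
\end{proof}

In the operator norm, the distance is much larger. Let $H_m$ have an orthonormal basis $(e_w)$ indexed by the words of length at most $m$ in $d$ letters. Define $S_i e_w = e_{iw}$ for $|w| < m$, and $S_i e_w = 0$ for $|w| = m$. Then ${\sf S} \in \cl B$. Consider the unit vector
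\[ \xi = (m+1)^{-1/2} \sum_w d^{-|w|/2} \, e_w \otimes e_w, \]
which is a variant of the embezzling state of van Dam and Hayden \cite{vDH}. Counting the words of each length gives
\begin{equation}\label{eq:fock}
d^{-1/2} \sum_i \langle (S_i \otimes S_i)\xi, \xi \rangle = \frac{m}{m+1}, \qquad \|(I \otimes S_i^*)\xi\| \leq d^{-1/2}.
\end{equation}

\begin{lem}\label{lem:fock}
For $0 < c < 1$, the supremum over ${\sf X} \in \cl B$ of the operator norm distance from ${\sf X}$ to $\cl K_c$ is at least $d(1-c)$.
\end{lem}
\begin{proof}
If ${\sf Z} \in \cl K_c$ acts on $H_m$, then (\ref{eq:fock}) gives
\[ \frac{m}{m+1} - c \leq d^{-1/2} \re \sum_i \big\langle ((S_i - Z_i) \otimes I)\xi, (I \otimes S_i^*)\xi \big\rangle \leq \frac{\|{\sf S} - {\sf Z}\|}{d}. \]
Let $m \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
For the upper bound, apply Theorem \ref{thm:compare} with $M = 1$ and
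\[ L = p \big( \log(1/\eta) - 3 \log\log(1/\eta) \big). \]
The second term is then at most $4d \log^{-3}(1/\eta)$, and the first term gives the claimed constant.

The lower bound is trivial for $d = 1$. For $d \geq 2$, take $\cl C = d^{-1} \cl B$ and $\cl D = d^{-1}(\cl B \cap \cl K_{c_N})$. Lemmas \ref{lem:row} and \ref{lem:fock} show that $\Delta_{d,p}(\eta) \geq 1 - c_N$ whenever $\eta \geq \eta_N$. As $\eta \to 0$, we may choose such an $N$ with $N \sim p \log(1/\eta)/\log d$. Since $1 - c_N \sim \pi^2/(2N^2)$, the result follows.
\end{proof}

We next show that the special pairs in Theorem \ref{thm:main} do not obey a better estimate. We use two elementary observations. The row norm of a matrix $d$-tuple ${\sf X}$ is attained on a compression of dimension at most $d+1$, namely to the span of a norming vector $\zeta$ and the vectors $X_i^*\zeta$. Similarly, for $m \times m$ matrices $A_i$, the norm of $\sum_i X_i \otimes A_i$ is attained on a compression of ${\sf X}$ of dimension at most $2m$. Indeed, any two vectors of $\mathbb C^n \otimes \mathbb C^m$ lie in $V \otimes \mathbb C^m$ for some $V$ with $\dim V \leq 2m$.

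\begin{remark}
\emph{Fix $k \geq d+1$, and let $N$ be so large that $kN^3d^{-N} < 1$. Lemma \ref{lem:row} then forces $P = I$ at level $k$, so $\cl B_k \subseteq \cl K_{c_N}$. Since $\cl B = \Wmax{k}(\cl B)$, the pair used above satisfies $\cl C = \Wmax{k}(\cl D)$.}

\emph{For the minimal sets, note that $\cl K_{c_N}$ is a multiple of the polar dual of $\cl B$. It is therefore bounded uniformly in $N$, and it equals $\Wmin{k}(\cl K_{c_N})$ by \cite[(2.3)]{PP}. Let $\cl C'$ be the matrix convex hull of $\cl K_{c_N} \cup \cl B$. Its $n$th level consists of the tuples $a^*{\sf Z}a + b^*{\sf X}b$, where ${\sf Z} \in \cl K_{c_N}$ and ${\sf X} \in \cl B$ have size $n$ and $a^*a + b^*b = I$. Thus $\Wmin{k}(\cl C') = \cl K_{c_N}$. By the two lemmas, this set has distance at least $d(1 - c_N)$ from $\cl C'$ in $\dist$, and at most $d\eta_N$ in $\dist_p$. So the order $\log^{-2}(1/\eta)$ is optimal for the minimal sets as well.}
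\end{remark}

To treat all large $k$ at once, we use nearly orthogonal families of unitaries, in the manner of Junge and Pisier \cite{JP}. Let $\cl Q$ be the set of triples of matrix contractions, and put $b = 29/10$.

\begin{lem}\label{lem:unitaries}
For every $k$ there is a triple ${\sf U}$ of unitary matrices such that
\[ \Big\| \sum_{i=1}^3 V_i \otimes \overline{U_i} \Big\| \leq b \qquad \text{for all } {\sf V} \in \cl Q_n, \ n \leq k. \]
\end{lem}
\begin{proof}
Let $\lambda_1, \lambda_2, \lambda_3$ be the canonical generators of $C_r^*(\mathbb F_3)$. By \cite{CM}, there are triples ${\sf W}^m$ of $m \times m$ unitaries such that the norm of every $*$-polynomial in ${\sf W}^m$ converges to the norm of the same polynomial in the $\lambda_i$. They define a $*$-homomorphism from $C_r^*(\mathbb F_3)$ to $\prod M_m / \bigoplus M_m$. For ${\sf V} \in \cl Q_k$, we therefore have
\[ \limsup_m \Big\| \sum_i V_i \otimes W_i^m \Big\| \leq \Big\| \sum_i V_i \otimes \lambda_i \Big\| \leq 2\sqrt2 < b. \]
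For unitary $V_i$, the middle inequality follows from Fell's absorption principle and the identity $\|\lambda_1 + \lambda_2 + \lambda_3\| = 2\sqrt2$ of \cite{AO}. It follows in general by convexity. The norms on the left are $1$-Lipschitz in ${\sf V}$, and $\cl Q_k$ is compact, so ${\sf U} = \overline{{\sf W}^m}$ works at level $k$ for large $m$. Lower levels follow by padding with zeros.
\end{proof}

Set $k_0 = 2$. Inductively, let ${\sf U}^j$ be a triple given by Lemma \ref{lem:unitaries} for $k_{j-1}$, let $n_j$ be its size, and choose any $k_j > \max\{k_{j-1}, 2n_j\}$. We may take $k_j$ as large as we wish at each step. Writing $\Lambda_j({\sf V}) = \sum_i V_i \otimes \overline{U_i^j}$, we have
\begin{equation}\label{eq:separated}
\|\Lambda_j({\sf U}^j)\| = 3, \qquad \|\Lambda_j({\sf U}^l)\| \leq b \quad (l \neq j).
\end{equation}
The equality is attained on the maximally entangled vector. The inequality holds for $l < j$ by construction, and for $l > j$ by conjugating and exchanging the tensor factors.

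\begin{prop}\label{prop:allk}
For each $d \geq 2$ and all large $N$, there is a $(d+3)$-tuple ${\sf T}$ with $\|{\sf T}\| \leq 1 + 30(1 - c_N)$ such that, for every $k \geq d+1$,
\[ \dist(\Wmax{k}({\sf T}), \cW({\sf T})) \geq 1 - c_N, \qquad \dist_p(\Wmax{k}({\sf T}), \cW({\sf T})) \leq \eta_N. \]
\end{prop}
\begin{proof}
Put $c = c_N$ and $\kappa = 10(1-c)$, so that $1 + b\kappa = c + 3\kappa$. Let $\cl E$ be the set of $({\sf X}, {\sf V}) \in \cl B \times \cl Q$ such that
\begin{equation}\label{eq:pencil}
d^{-1/2} \re \sum_{i=1}^d X_i \otimes Y_i \otimes I + \kappa \re \sum_{i=1}^3 V_i \otimes I \otimes \overline{U_i^j} \leq c + 3\kappa
\end{equation}
for all ${\sf Y} \in \cl B$ and all $j$. Choose ${\sf T}$ whose matrix range is the image of $\cl E$ under $({\sf X}, {\sf V}) \mapsto ({\sf X}/d, \kappa {\sf V})$. Then $\|{\sf T}\| \leq 1 + 3\kappa$. For $k \geq d+1$ we have
\[ (\cl B \cap \cl K_c) \times \cl Q \subseteq \cl E \subseteq \Wmax{k}(\cl E) \subseteq \cl B \times \cl Q, \]
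so Lemma \ref{lem:row} gives the bound on $\dist_p$.

Since $\cl B \subseteq \cl K_1$, a point of $\cl B \times \cl Q$ satisfies (\ref{eq:pencil}) for the index $j$ whenever $\|\Lambda_j({\sf V})\| \leq b$. Fix $l$ with $k_{l-1} \geq k$, and consider the point $({\sf S} \otimes I, I \otimes {\sf U}^l)$ on $H_m \otimes \mathbb C^{n_l}$. Its UCP images of size $k$ satisfy (\ref{eq:pencil}) for $j \neq l$ by (\ref{eq:separated}), and for $j = l$ by the choice of ${\sf U}^l$. The point therefore lies in $\Wmax{k}(\cl E)$.

Now let $({\sf X}, {\sf V}) \in \cl E$ act on the same space. Take ${\sf Y} = {\sf S}$ and $j = l$ in (\ref{eq:pencil}), and test on the product of $\xi$ with the maximally entangled vector of $\mathbb C^{n_l} \otimes \mathbb C^{n_l}$, with the middle factors exchanged. At $({\sf S} \otimes I, I \otimes {\sf U}^l)$, the left side takes the value $\frac{m}{m+1} + 3\kappa$. Subtracting and using (\ref{eq:fock}) gives
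\[ \frac{m}{m+1} - c \leq d^{-1} \|{\sf S} \otimes I - {\sf X}\| + \kappa \|I \otimes {\sf U}^l - {\sf V}\|. \]
The right side is the distance between the rescaled points. Let $m \to \infty$.
\end{proof}

Thus the asymptotic constant in Theorem \ref{thm:modulus} remains optimal for the limiting distances, as $k \to \infty$, which measure the failure of the lifting property.

We finish with convergence in distribution. The {\bf distribution} of a matrix tuple ${\sf X}$ is the family of moments $\tr w({\sf X})$, where $w$ ranges over the words in the variables and their adjoints. The distributions of tuples with a common bound lie in a countable product of closed discs, on which we fix a compatible metric. Uniformly bounded matrix convex sets {\bf converge in distribution} if their sets of distributions converge in the corresponding Hausdorff distance. This is implied by convergence in $\dist_1$, but it is too weak for either half of Theorem \ref{thm:main}.

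\begin{thm}\label{thm:distribution}
For every tuple ${\sf T}$, whether or not $\cl S_{\sf T}$ is $1$-exact, $\Wmin{k}({\sf T})$ converges to $\cW({\sf T})$ in distribution. There is a triple ${\sf T}$ such that $\Wmax{k}({\sf T})$ converges to $\cW({\sf T})$ in distribution, although $\cl S_{\sf T}$ does not have the lifting property.
\end{thm}
\begin{proof}
The distributions of the points of a matrix convex set form a totally bounded set. For each $\eps > 0$, those arising from finitely many levels are therefore $\eps$-dense. Since $\Wmin{k}({\sf T})$ contains the first $k$ levels of $\cW({\sf T})$, this proves the first claim.

For the second, put
\[ \cl C^j = \{ {\sf V} \in \cl Q : \|\Lambda_l({\sf V})\| \leq b \text{ for } 1 \leq l \leq j \}. \]
In the inductive construction above, choose $k_j$ so large that the distributions from the first $k_j$ levels of $\cl C^j$ are $1/j$-dense among all distributions from $\cl C^j$. Choose ${\sf T}$ with $\cW({\sf T}) = \bigcap_j \cl C^j$.

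The constraints with $l > j$ hold automatically at levels $n \leq k_j$, so $\cW({\sf T})$ and $\cl C^j$ agree at these levels. The constraints defining $\cl C^j$ can be tested on compressions of dimension at most $k_j$. Hence
\[ \Wmax{k_j}({\sf T}) = \cl C^j. \]
For $k \geq k_j$, every distribution from $\Wmax{k}({\sf T})$ is thus within $1/j$ of a distribution from $\cW({\sf T})$. This proves convergence in distribution.

On the other hand, ${\sf U}^{j+1} \in \cl C^j$ by (\ref{eq:separated}). Every ${\sf V} \in \cW({\sf T})$ of the same size satisfies
\[ \|{\sf U}^{j+1} - {\sf V}\| \geq \|\Lambda_{j+1}({\sf U}^{j+1})\| - \|\Lambda_{j+1}({\sf V})\| \geq 3 - b = \frac1{10}. \]
So $\dist(\Wmax{k}({\sf T}), \cW({\sf T})) \geq 1/10$ for all $k$. By (\ref{eq:PP}), $\cl S_{\sf T}$ does not have the lifting property.
\end{proof}

\end{document}
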